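\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rem}[dfn]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rsp}{\mathcal{R}}
\newcommand{\rsa}{\mathcal{R}^\ast}
\newcommand{\mat}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\title{Random oriented matroids have contractible realization spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the oriented matroid of a Gaussian $(r,n)$ matrix has a
realization space diffeomorphic to $\R^{r(n-r)}$ with probability at least
$1-n^{-1+o(1)}$, uniformly in the rank $r$. In fixed rank $r\geq 3$ the same
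holds for random points of a convex body. Their oriented matroid determines
them up to a projective transformation and an error $n^{-(r-1)+o(1)}$, and
it can be realized in polynomial time. In rank $3$, disconnected realization
spaces still occur with polynomially small probability.
\end{abstract}

\section{Oriented Matroids and Random Matrices}

Let $r<n$ be positive integers and $[n]=\{1,\dots,n\}$.

For a real $(r,n)$ matrix $X=(x_1,\dots,x_n)$ of rank $r$ and a tuple
$S=(i_1,\dots,i_r)\in[n]^r$, we write $X_S=(x_{i_1},\dots,x_{i_r})$. The
{\it chirotope} of $X$ is the map
\[ \chi_X:[n]^r\rightarrow\{-1,0,+1\},\qquad \chi_X(S):=\sgn\det X_S, \]
and the pair $\pm\chi_X$ is the {\it oriented matroid} $\mat(X)$
(see \cite{bjo}). We call $X$ {\it uniform} if none of its maximal minors
vanishes.

\begin{dfn}
A matrix $Y$ realizes $\mat=\mat(X)$ if $\chi_Y=\pm\chi_X$. The realization
space $\rsp(\mat)$ is the space of these matrices modulo $GL(r,\R)$.
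\end{dfn}

By taking row spaces, we regard the realization spaces as strata of the
Grassmannian of $r$-planes in $\R^n$. The uniform matrices give the open
strata. Two matrices are {\it projectively equivalent} if they differ by an
element of $GL(r,\R)$ and by positive factors on the columns. We denote the
unit sphere of $\R^r$ by $\Sigma$ and put $\|Y\|=\max_i|y_i|$.

\begin{dfn}
A probability measure on $\Sigma$ is admissible if it has a bounded density
which is bounded away from $0$ on some non-empty open set.
\end{dfn}

The uniform measure is admissible. So is the law of the direction of
$(p,1)$, where $p$ is a uniform point of a convex body in $\R^{r-1}$, or a
Gaussian point. An event has {\it overwhelming probability} if it fails with
probability $O(n^{-q})$ for every fixed $q$.

The background is Ringel's question of 1956, whether realization spaces are
connected \cite{rin}. Mn\"ev's universality theorem gave a strongly negative
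answer: in rank $3$ they take all homotopy types of semialgebraic sets
\cite{mne}. Deciding realizability is complete for the existential theory of
the reals \cite{mne,sho}. Disconnected examples were found on $14$ points by
Suvorov and by Richter-Gebert \cite{suv,ric}, and on $13$ points by
Tsukamoto \cite{tsu}. These constructions leave open whether the failure is
typical. A large random configuration contains every fixed realizable
uniform example of its rank as a restriction, up to reorientation, so one
might expect that it is.

It is known that a random configuration can be rounded to a polynomial grid
without changing its chirotope \cite{fab,dev,car,hoo}. This gives a ball
inside the realization space, but it does not control the other
realizations, or find one from the chirotope. Rigidity theorems, which do
control all realizations, are known for limits of order types \cite{lim},
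for the square grid \cite{bar}, and for specially constructed extensions
\cite{gp}. We know of no earlier result on the connectedness of the
realization space of a random configuration.

We show that Ringel's question has a positive answer with probability
tending to $1$. Our first theorem concerns fixed rank.

\begin{thm}\label{mt1}
Fix $r\geq3$, an admissible measure $\mu$, and $0<\epsilon<1/2$. Let $X$
have $n$ independent columns of law $\mu$, and put
$\tau=n^{-(r-1)+\epsilon}$.
\begin{enumerate}
\item[\rm(a)] There is a constant $C$ such that, with overwhelming
probability, every realization of $\mat(X)$ is projectively equivalent to a
matrix $Y$ with unit columns and $\|Y-X\|\leq C\tau$.
\item[\rm(b)] With probability $1-O(n^{-(r-2)+2\epsilon})$, the space
$\rsp(\mat(X))$ is diffeomorphic to $\R^{r(n-r)}$.
\item[\rm(c)] There is a deterministic polynomial time algorithm which,
given only $\chi_X$, finds a rational realization with probability
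$1-O(n^{-(r-2)+2\epsilon})$.
\end{enumerate}
\end{thm}

For Gaussian matrices, the rank may depend on $n$ in any way.

\begin{thm}\label{mt2}
For every $\epsilon>0$ there is $n_0$ with the following property. Let
$n\geq n_0$ and $1\leq r<n$, and let $X$ be an $(r,n)$ matrix with
independent standard Gaussian entries. Then $\rsp(\mat(X))$ is diffeomorphic
to $\R^{r(n-r)}$ with probability at least $1-n^{-1+\epsilon}$.
\end{thm}

In other words, the strata which are open cells fill all but a fraction
$n^{-1+\epsilon}$ of the volume of the Grassmannian. Using Tsukamoto's
configuration, we also show that this fraction cannot be made smaller than
every power of $n$.

\begin{thm}\label{mt3}
There is a constant $C$ such that, for all large $n$, the oriented matroid
of a Gaussian $(3,n)$ matrix has a disconnected realization space with
probability at least $n^{-C}$.
\end{thm}

All probabilities here are taken over matrices. We do not treat the counting
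measure on the set of realizable oriented matroids.

The main work is Theorem \ref{mt1}(a). Within distance $O(\tau)$ of $X$, a
minor differs from its linearization by $O(\tau^2)$, while the smallest
minor of $X$ is about $n^{-r}$. For $r\geq3$ the first quantity is the
smaller one, and this makes the realization space star-shaped in suitable
coordinates.

\section{Localization of the realizations}\label{sec2}

In this section and the next, $r\geq3$ is fixed. Here we confine all
realizations to a small constant distance from $X$. The argument is a form
of the scattering technique \cite{las,jag} applied to the M\"obius net.
Goaoc and Padrol \cite{gp} prove a closely related statement by the same
technique.

Let $B$ and $B'$ be the open caps of $\Sigma$ on which the last coordinate
exceeds $1/2$ and $3/4$ respectively. We fix rational points
$f_0,\dots,f_r\in B$ such that $f_1,\dots,f_r$ form a basis and $f_0$ is
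interior to the closed cone $\Gamma$ which they span.

A uniform matrix $X$ with unit columns is {\it $\rho$-dense} if every point
of $B$ is within $\rho$ of a column. For such $X$, choose labels
$I=\{i_0,\dots,i_r\}$ with $|x_{i_l}-f_l|\leq\rho$. A matrix $Y$ is
{\it normalized} if it has unit columns and $y_{i_l}=f_l$ for all $l$. For
small $\rho$, every realization of $\mat(X)$ is projectively equivalent to
exactly one normalized matrix, and this matrix has chirotope $\chi_X$.

\begin{prop}\label{coarse}
Let $\eta>0$. If $\rho$ is small enough, then $\|Y-X\|<\eta$ for every
$\rho$-dense $X$ and every normalized realization $Y$ of $\mat(X)$.
\end{prop}

\begin{proof}
Call $q\in\Gamma\setminus\{0\}$ {\it forced} if the following holds for
every neighborhood $U\subset\Sigma$ of $q/|q|$: when $\rho$ is small enough,
then for all $X,I,Y$ as above, $q$ is a non-negative combination of the
$y_i$ with $x_i\in U$. The points $f_l$ are forced.

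Let $q_1,\dots,q_{r-1}$ be independent forced vectors,
$\ell=\pm\det(q_1,\dots,q_{r-1},\,\cdot\,)$, and $\kappa>0$. For small
$\rho$ we have
\begin{equation}\label{side}
\ell(x_i)\geq\kappa\ \Longrightarrow\ \ell(y_i)>0 .
\end{equation}
Indeed, choose neighborhoods $U_j$ of $q_j/|q_j|$ such that
$\pm\det(z_1,\dots,z_{r-1},x)>0$ whenever $z_j\in U_j$, $x\in\Sigma$ and
$\ell(x)\geq\kappa$. Write each $q_j$ as a non-negative combination of the
corresponding columns of $Y$, and expand $\ell(y_i)$.

Next, suppose that $q\in\Gamma\setminus\{0\}$ and that $\R q$ is an
intersection of subspaces spanned by forced vectors. We claim that $q$ is
forced. Since the forced vectors contain a basis, $\R q$ is the common
kernel of $r-1$ forms $\ell_1,\dots,\ell_{r-1}$ of the above kind. Let
$U\subset B$ be a neighborhood of $q/|q|$. Each of the $2^{r-1}$ strict sign
patterns of these forms occurs on an open part of $U$. By density and
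(\ref{side}), for small $\rho$ each pattern occurs at some $y_i$ with
$x_i\in U$. A set meeting all open orthants contains $0$ in its convex hull,
so some convex combination of these $y_i$ equals $tq$ with $t\in\R$. The
$x_i\in B$ satisfy no non-trivial non-negative linear relation, and this is
a property of the chirotope. Hence the corresponding $y_i$, which include
$f_1,\dots,f_r$, lie in an open half-space. Therefore $t>0$, as claimed.

We now show that the forced vectors are dense in $\Gamma$. Take a basis
$e_1,\dots,e_r$ of positive multiples of $f_1,\dots,f_r$ with
$f_0=\sum e_a$. By the claim, a forced vector remains forced when some
coordinates are replaced by $0$, unless it becomes zero. Let $T_{ab}$ be the
set of $t>0$ such that $e_a+te_b$ is forced. It contains $1$. Let $a,b,c$ be
distinct, $s\in T_{ab}$ and $t\in T_{ac}$. Then
\[ e_a+se_b+te_c\in\spn(e_a+se_b,\,e_c)\cap\spn(e_a+te_c,\,e_b) \]
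is forced, so $t/s\in T_{bc}$. Together with $T_{ba}=T_{ab}^{-1}$, this
shows that all $T_{ab}$ are one multiplicative group $T$. For $t\in T$, the
vector
\[ (1+t)e_a+e_b+te_c\in\spn(e_a+e_b,\,e_a+e_c)\cap\spn(e_a,\,e_b+te_c) \]
is forced, so $1+t\in T$. Thus $T$ contains all positive rationals. A
positive rational vector $e_1+\sum_{a>1}t_ae_a$ spans the intersection of
the hyperplanes $\spn(e_1+t_ae_a,\ e_b:b\neq1,a)$, so it is forced.

Finally, any two distinct points $x,y\in\Sigma$ are strictly separated by a
linear hyperplane meeting the interior of $\Gamma$: it can be chosen through
any interior point outside $\spn(x,y)$. After a perturbation it is spanned
by rational forced vectors. By compactness, there are $\kappa>0$ and a
finite set $\Lambda$ of forms as in (\ref{side}) such that
\begin{equation}\label{sep}
|x-y|\geq\eta\ \Longrightarrow\
\ell(x)\geq\kappa\text{ and }\ell(y)\leq-\kappa
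\text{ for some }\ell\in\Lambda .
\end{equation}
The proposition follows from (\ref{side}) and (\ref{sep}).
\end{proof}

\section{Linearization of the inequalities}\label{sec3}

Let $\mu,\epsilon,\tau,X$ be as in Theorem \ref{mt1}. We will show that the
minors of size at most $\tau$ resist every first order motion except the
projective ones. The letter $C$ denotes constants depending only on
$r,\mu,\epsilon$.

Invertible linear maps act on $\Sigma$ by diffeomorphisms, and this action
changes only the constants in the theorem. So we may assume that
$\mu=\alpha\sigma+(1-\alpha)\mu'$, where $\alpha>0$, $\mu'$ is a probability
measure, and $\sigma$ is the uniform probability measure on $B$. For each
column we toss a coin to choose between $\sigma$ and $\mu'$. With
overwhelming probability we obtain disjoint sets $V_1,\dots,V_r$, each
consisting of $m=\lfloor\alpha n/2r\rfloor$ labels drawn from $\sigma$. We
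condition on the coins and on the columns outside $V=\bigcup V_a$, and we
put
\[ \Delta=m^{r-1}\tau\asymp n^\epsilon . \]

We write $o(1)$ for an error, uniform in all indices and test vectors, which
is smaller than any prescribed positive constant with overwhelming
probability. Chernoff's bound, applied to a fine partition of $B$, shows
that $X$ is $o(1)$-dense. It also shows that for each $a$ the cap $B$ has a
partition into sets $B_i$ $(i\in V_a)$ with
\begin{equation}\label{equi}
\sigma(B_i)=\frac1m,\qquad
\sum_{i\in V_a}\int_{B_i}|x-x_i|\,d\sigma(x)=o(1).
\end{equation}

For $z=(z_1,\dots,z_r)\in\Sigma^r$, let $N_a(z)\in\R^r$ be the gradient of
$\det z$ with respect to $z_a$. It does not depend on $z_a$, and
$|N_a|\leq1$. We use the symmetric weight
\[ w(z)=\max\bigl(0,\ \min_a|N_a(z)|-\theta\bigr), \]
where the constant $\theta>0$ is chosen to satisfy the following condition.
\begin{itemize}
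\item[(W)] If a linear hyperplane $\Pi$ meets the closure of $B'$ and
$x\in\Pi\cap\Sigma$, then $w(x,z_2,\dots,z_r)>0$ for some
$z_2,\dots,z_r\in\Pi\cap B$.
\end{itemize}
Such $\theta$ exists because generic points of $\Pi\cap B$ make all $N_a$
non-zero, and the pairs $(x,\Pi)$ form a compact set.

Let $\varphi$ be continuous on $\Sigma^r$ and let $c\in[r]$. As $t\to0$, we
have
\begin{align}
\frac1t\int w\varphi\,\one_{|\det z|\leq t}\,d\sigma(z_c)
&\longrightarrow
J_c\varphi:=\frac{2}{\mathrm{vol}(B)\,|N_c|}\int_{B\cap N_c^\perp}w\varphi,
\label{slab}\\
\frac1t\int w\varphi\,\sgn(\det z)\one_{|\det z|\leq t}\,d\sigma(z_c)
&\longrightarrow0,\label{slab2}
\end{align}
uniformly in the other variables. Here $J_c\varphi$ is continuous on
$\Sigma^{r-1}$ and is $0$ where $|N_c|\leq\theta$. To see this, slice by the
value $s$ of $N_c\cdot z_c$. For $|N_c|\geq\theta$ and $|s|\leq\theta/4$,
the slice meets $\partial B$ in a null set of the slice, so its integral is
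jointly continuous.

Integrating $J_c\varphi$ against $\sigma$ in all remaining variables, in all
but $z_a$, or in all but $z_a,z_b$ (where $c\neq a,b$), we obtain
respectively
\[ \int\varphi\,d\lambda,\qquad \varphi_a(z_a),\qquad
\varphi_{ab}(z_a,z_b). \]
By (\ref{slab}), these do not depend on $c$. The first expression defines a
finite measure $\lambda$ on the singular tuples. Its support contains every
singular $z\in B^r$ with $w(z)>0$. The continuous functions $\varphi_a$ and
$\varphi_{ab}$ are the marginal densities of $\varphi\lambda$.

Let $\cS=V_1\times\dots\times V_r$. For $i\in V_a$, let $\cS_i$ be the set
of members of $\cS$ containing $i$, and put $a(i)=a$. For $i\notin V$, put
$\cS_i=\{i\}\times V_2\times\dots\times V_r$ and $a(i)=1$. We set
\[ \omega_S=\Delta^{-1}w(X_S)\one_{|\det X_S|\leq\tau} \]
and call $S$ {\it tight} if $\omega_S>0$.

\begin{prop}\label{conc}
Let $\varphi$ be a fixed continuous function on $\Sigma^r$.
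\begin{enumerate}
\item[\rm(i)] For all $i\in[n]$,
\[ \sum_{S\in\cS_i}\omega_S\varphi(X_S)=\varphi_{a(i)}(x_i)+o(1),\qquad
\sum_{S\in\cS_i}\omega_S\chi_X(S)\varphi(X_S)=o(1). \]
\item[\rm(ii)] Let $a\neq b$, and put
$K_{ij}=\sum_{S\in\cS_i\cap\cS_j}\omega_S\varphi(X_S)$ for $i\in V_a$,
$j\in V_b$. There is a matrix $\bar K$ with
$m\bar K_{ij}=\varphi_{ab}(x_i,x_j)+o(1)$ such that
$\|K-\bar K\|_{\rm op}\leq2\Delta^{-1/3}$ with overwhelming probability.
\end{enumerate}
\end{prop}

\begin{proof}
If all columns of a tuple are fixed except one of law $\sigma$, then the
tuple is tight with probability at most $C\tau$.

We first bound the number of tight members of $\cS_i$ containing a given
label $k\neq i$. By the sunflower lemma \cite{erd}, if there are more than
$M=r!\,t^r$ of them, then $t$ of them have a common pairwise intersection
and are otherwise disjoint. Each has between $1$ and $r-2$ labels outside
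this intersection, all in $V$. Given the common columns, their tightness
events are independent. So the probability that this happens for some $i,k$
is $O\bigl(n^r(Cn^{r-2}\tau)^t\bigr)$. Since $n^{r-2}\tau\leq n^{-1/2}$, for
any given $q$ we can choose $t$ so that this is at most $n^{-q-r}$.

For (ii), choose $c\neq a,b$, condition on all columns outside $V_c$, and
let $\bar K$ be the conditional expectation of $K$. By (\ref{slab}),
$m\bar K_{ij}$ is within $o(1)$ of the average of $J_c\varphi$ over the
columns in the other $r-3$ classes, with $z_a=x_i$ and $z_b=x_j$. By
(\ref{equi}), this is $\varphi_{ab}(x_i,x_j)+o(1)$.

Write $\Delta K=\sum_{k\in V_c}K^{(k)}$ according to the label in $V_c$.
Replace $K^{(k)}$ by $0$ if $k$ and some label of $V_a\cup V_b$ lie together
in more than $M$ tight members of $\cS$. Call the result $G_k$. The $G_k$
are conditionally independent. Their absolute row and column sums are at
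most $CM$, and those of $\sum_k\EE|G_k|$, taken entrywise, are at most
$C\Delta$. Hence $\|G_k\|_{\rm op}\leq CM$, and both $\sum\EE G_kG_k^T$ and
$\sum\EE G_k^TG_k$ have norm at most $CM\Delta$.

The matrix Bernstein inequality \cite[Theorem 1.6]{tro} states that
independent centered $(m,m)$ matrices $Z_k$ of norm at most $R$ satisfy
\[ \PP\Bigl(\bigl\|\textstyle\sum Z_k\bigr\|_{\rm op}\geq s\Bigr)
\leq2m\exp\bigl(-s^2/(2v+2Rs/3)\bigr), \]
where $v$ bounds the norms of $\sum\EE Z_kZ_k^T$ and $\sum\EE Z_k^TZ_k$.
Thus $\sum(G_k-\EE G_k)$ has norm at most $\Delta^{2/3}$ with overwhelming
probability. The truncation changes the sum with probability at most
$n^{-q-r}$, and by at most $Cn^r$ in norm. By Markov's inequality, it
changes the conditional expectation by at most $1$, except with probability
$O(n^{-q})$. Since $q$ is arbitrary, (ii) follows.

For (i), choose $c\neq a(i)$ and split $\Delta$ times either sum according
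to the label $k\in V_c$. Discard a term if it involves more than $M$ tight
tuples. The remaining terms are conditionally independent and bounded by
$CM$, and their total variance is at most $CM\Delta$. The scalar Bernstein
inequality shows as above that each sum is within $o(1)$ of its conditional
expectation. These expectations have the stated values by
(\ref{equi})--(\ref{slab2}).
\end{proof}

A {\it field} is a square integrable map $u:B\to\R^r$ with $u(x)\perp x$. A
traceless $(r,r)$ matrix $A$ gives the {\it projective field}
$u_A(x)=Ax-(x\cdot Ax)x$, defined on all of $\Sigma$. If $u_A$ vanishes at
$f_0,\dots,f_r$, then $A=0$. Hence, for all sufficiently small $\rho$ and
$I$ as in Section \ref{sec2},
\begin{equation}\label{frame}
|A|\leq C\|u_A\|_{L^2},\qquad |A|\leq C\max_{i\in I}|u_A(x_i)| .
\end{equation}
For an $r$-tuple of fields $u=(u^1,\dots,u^r)$, we define
\[ Q(u)=\int\Bigl(\sum_aN_a(z)\cdot u^a(z_a)\Bigr)^2d\lambda(z). \]
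We also put $D_a=(N_aN_a^T)_a$ and $K_{ab}=(N_aN_b^T)_{ab}$.

\begin{prop}\label{gap}
We have $e\cdot D_a(x)e\geq|e|^2/C$ for all $x\in\Sigma$ and $e\perp x$.
Moreover, for every $u$ there is a traceless $A$ with
$|A|\leq C\|u\|_{L^2}$ and
\[ \sum_a\|u^a-u_A\|_{L^2}^2\leq C\,Q(u). \]
\end{prop}

\begin{proof}
Let $0\neq e\perp x$. Choose a point of $B'$ outside $\spn(x,e)$, and a
hyperplane $\Pi$ containing this point and $x$ but not $e$. At the tuple
given by (W), with $x$ placed in position $a$, the vector $N_a$ is a
non-zero normal of $\Pi$. So $w\,(N_a\cdot e)^2>0$ there, and
$e\cdot D_a(x)e>0$. The first assertion follows by compactness.

The form $Q$ is given by the non-negative self-adjoint operator $D+K$ on
tuples of fields, where $D$ is multiplication by the $D_a$ and $K$ has the
continuous kernels $K_{ab}$ $(a\neq b)$. Both preserve tangency, because
$N_a\perp z_a$ on singular tuples. Since $D$ is invertible and $K$ is
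compact, $D+K$ has closed range. Thus $C\,Q(u)$ bounds the squared distance
from $u$ to the kernel. It remains to prove that every element $u$ of the
kernel has the form $(u_A,\dots,u_A)$.

The equation $u=-D^{-1}Ku$ shows that $u$ is continuous. Hence
$\sum_aN_a\cdot u^a(z_a)=0$ for every singular $z\in B^r$ with $w(z)>0$. Let
$\Pi=\nu^\perp$ meet $B'$. For such a tuple in $\Pi$, we have
$N_a=\gamma_a\nu$, where $\sum\gamma_az_a=0$ and all $\gamma_a\neq0$. So the
$r$ numbers $\nu\cdot u^a(z_a)$ are the values at the $z_a$ of one linear
form on $\Pi$, and any $r-1$ of them determine this form.

Moving one point at a time and using (W), we see that $\nu\cdot u^a$ agrees
locally with a linear form on the connected set $\Pi\cap B$. Hence it agrees
with one globally, and this form is the same for all $a$. By the first
paragraph, the normals of the hyperplanes through $x$ which meet $B'$ span
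$x^\perp$. It follows that all $u^a$ are equal to one field, which we again
call $u$. It also follows that a field with this linearity property vanishes
on $B$ if it vanishes on $B'$. Projective fields have the property, so it
suffices to find $A$ with $u=u_A$ on $B'$.

Use the affine chart $x=(p,1)/|(p,1)|$ on $B'$, and define
$g(p)\in\R^{r-1}$ by $(g(p),0)\equiv|(p,1)|\,u(x)$ modulo $x$. Along every
line of the chart, the components of $g$ orthogonal to the line are affine.
This property survives mollification. If $g$ is smooth, it says that the
second derivative in any direction $e$ is parallel to $e$. Since $r-1\geq2$,
this means that
\[ \partial_j\partial_kg_l=\xi_j\delta_{kl}+\xi_k\delta_{jl} \]
for a smooth vector function $\xi$. For $j\neq l$ we get
\[ \partial_j\xi_j=\partial_l\partial_j^2g_l=0,\qquad
\partial_l\xi_j=\partial_j\partial_l^2g_l=2\partial_j\xi_l
=4\partial_l\xi_j . \]
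So $\xi$ is constant, and $g(p)=b+Gp+(\xi\cdot p)p$ for a vector $b$ and a
matrix $G$. These functions form a finite dimensional space, so the
conclusion passes to the limit of the mollifications. Such $g$ is induced by
the traceless part of
$\bigl(\begin{smallmatrix}G&b\\-\xi^T&0\end{smallmatrix}\bigr)$.
\end{proof}

A {\it motion} is an $(r,n)$ matrix $h$ with $h_i\perp x_i$ for all $i$. For
$S=(i_1,\dots,i_r)$, the derivative of $|\det X_S|$ in the direction $h$ is
\[ L_S(h)=\chi_X(S)\sum_aN_a(X_S)\cdot h_{i_a}. \]

\begin{prop}\label{lin}
With overwhelming probability the following holds for all $\beta\geq0$. If a
motion $h$ vanishes on $I$ and $L_S(h)\geq-\beta$ for all tight $S$, then
$\|h\|\leq C\beta$. The constant $C$ is the same for all sufficiently small
$\rho$.
\end{prop}

\begin{proof}
First we bound $h$ on average. We have $|L_S|\leq r\|h\|$ and
$|L_S|\leq L_S+2\beta$ for tight $S$. So Proposition \ref{conc}(i) gives
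\begin{equation}\label{upper}
\frac1m\sum_{S\in\cS}\omega_SL_S(h)^2
\leq\frac{r\|h\|}m\sum_{S\in\cS}\omega_S\bigl(L_S(h)+2\beta\bigr)
\leq C\beta\|h\|+o(1)\|h\|^2 .
\end{equation}
By both parts of Proposition \ref{conc}, the left side is within
$o(1)\|h\|^2$ of
\[ \frac1m\sum_a\sum_{i\in V_a}h_i\cdot D_a(x_i)h_i
+\frac1{m^2}\sum_{a\neq b}\sum_{i\in V_a,\,j\in V_b}
h_i\cdot K_{ab}(x_i,x_j)h_j . \]
For $i\in V_a$ and $x\in B_i$, let $u^a(x)$ be the projection of $h_i$ to
$x^\perp$. By (\ref{equi}), the last expression is $Q(u)+o(1)\|h\|^2$. Take
$A$ from Proposition \ref{gap}, so that $|A|\leq C\|h\|$. Put
$h'_i=h_i-u_A(x_i)$ and $d_i=|h'_i|$. Then (\ref{equi}) and (\ref{upper})
give
\begin{equation}\label{mean}
\bar d^{\,2}:=\frac1m\sum_{i\in V}d_i^2\leq C\beta\|h\|+o(1)\|h\|^2 .
\end{equation}
The motion $(u_A(x_i))_i$ contributes
$-\bigl(\sum_{i\in S}x_i\cdot Ax_i\bigr)|\det X_S|$ to $L_S$. Hence
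$L_S(h')\geq-\beta'$ for tight $S$, where $\beta'=\beta+C\tau\|h\|$.

Next we pass from the average to the maximum. Fix $i\in[n]$, and put
$t_S=\chi_X(S)N_{a(i)}(X_S)\cdot h'_i$ for $S\in\cS_i$. Then $|t_S|\leq d_i$.
By Propositions \ref{conc}(i) and \ref{gap}, we have
$\sum\omega_St_S^2\geq d_i^2/C$ and $\sum\omega_St_S=o(1)d_i$. Therefore
$\sum\omega_S\max(0,-t_S)\geq d_i/C$. For tight $S$ we also have
$-t_S\leq\beta'+\sum_{j\in S\setminus i}d_j$. Since
$\sum_{S\in\cS_i}\omega_S\leq C$, we obtain
\begin{equation}\label{sub}
d_i\leq C\beta'+C\sum_{S\in\cS_i}\omega_S\sum_{j\in S\setminus i}d_j .
\end{equation}

On $V$ this reads $d\leq C\beta'+CPd$, where
$P_{ij}=\sum_{S\in\cS_i\cap\cS_j}\omega_S$ for $i\neq j$ and $P_{ii}=0$. By
Proposition \ref{conc}, $P=\bar P+G$ with $|\bar P_{ij}|\leq C/m$ and
$\|G\|_{\rm op}\leq C\Delta^{-1/3}$, and all three matrices have bounded
absolute row and column sums. Let $k=\lceil2/\epsilon\rceil$. In the
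identity
\[ P^kd=G^kd+\sum_{j=0}^{k-1}G^j\bar PP^{k-1-j}d, \]
the entries of the first term are at most
$C\Delta^{-k/3}\sqrt m\,\bar d\leq C\bar d$ in absolute value. Those of the
other terms are at most $(C/m)\sum_{i\in V}d_i\leq C\bar d$. Iterating
(\ref{sub}) $k$ times, we get $d_i\leq C(\beta'+\bar d)$ on $V$. One more
application of (\ref{sub}) extends this to $[n]$.

Since $h$ vanishes on $I$, (\ref{frame}) gives $|A|\leq C\|h'\|$. Using
(\ref{mean}), we conclude that
\[ \|h\|\leq C\|h'\|\leq C\beta+C\sqrt{\beta\|h\|}+o(1)\|h\| , \]
which implies $\|h\|\leq C\beta$.
\end{proof}

\vspace{0.7\baselineskip}
\noindent
{\it Proof of Theorem \ref{mt1}}.
Let $Y$ have unit columns, agree with $X$ on $I$, and satisfy
$\chi_X(S)\det Y_S\geq-\beta$ for all $S$. We claim that there is a constant
$\eta_0>0$ such that
\begin{equation}\label{boot}
\|Y-X\|\leq\eta_0\ \Longrightarrow\ \|Y-X\|\leq C(\beta+\tau).
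\end{equation}
Indeed, after rescaling its columns, $Y$ becomes $X+h$ for a motion $h$ with
$\|h\|\asymp\|Y-X\|$. Expanding the determinant gives
$L_S(h)\geq-C(\beta+\tau+\|h\|^2)$ for tight $S$. Proposition \ref{lin}
yields $\|h\|\leq C(\beta+\tau+\|h\|^2)$, and the last term can be absorbed
when $\eta_0$ is small.

(a) A linear map within $O(\rho)$ of the identity takes the rays of the
$f_l$ to those of the $x_{i_l}$. Take $\rho$ to be a small constant. By
Proposition \ref{coarse}, every realization is projectively equivalent to a
unique $Y$ with unit columns which agrees with $X$ on $I$, and
$\|Y-X\|\leq\eta_0$. Now apply (\ref{boot}) with $\beta=0$.

(b) Let $\rsa$ be the set of motions $h$ which vanish on $I$ and satisfy
$\chi_{X+h}=\chi_X$. It is open in a vector space of dimension
$(r-1)(n-r-1)$. By the proof of (a), its elements satisfy $\|h\|\leq C\tau$,
and scaling the columns gives a diffeomorphism
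\begin{equation}\label{prod}
\rsa\times(0,\infty)^{n-1}\cong\rsp(\mat(X)).
\end{equation}

For a tuple $S$ of distinct labels, we have
\begin{equation}\label{small}
\PP(|\det X_S|\leq t)\leq Ct .
\end{equation}
It suffices to check this for the uniform measure. There $|\det X_S|$ is the
product of the independent distances of each column from the span of the
preceding ones. The last distance has a bounded density, and the others have
integrable reciprocals. By (\ref{small}), for any constant $C_1$, all
maximal minors of $X$ exceed $C_1\tau^2$ in absolute value, except with
probability $O(n^r\tau^2)=O(n^{-(r-2)+2\epsilon})$.

For $h\in\rsa$, the function $p(t)=\chi_X(S)\det(X+th)_S$ satisfies
$|p''|\leq C\tau^2$ on $[0,1]$. If $C_1$ is large, then
\begin{equation}\label{star}
p(t)\geq(1-t)p(0)+tp(1)-\tfrac12t(1-t)\max_{[0,1]}|p''|>0
\qquad(0\leq t\leq1).
\end{equation}
So $\rsa$ is star-shaped. An open star-shaped set is diffeomorphic to a
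Euclidean space, and (b) follows from (\ref{prod}).

(c) Let $\hat X$ be the normalized matrix equivalent to $X$, and let
$\gamma$ be the least absolute value of its maximal minors. On the event
used in (b), we have $\gamma\geq C_1\tau^2/2$. After a change of constants,
(\ref{boot}) also holds for normalized $Y$ with $\hat X$ in place of $X$.

We first find an approximation to $\hat X$ with a prescribed small constant
error $\delta_0$. Take $\eta$ much smaller than $\delta_0$, and take
$\Lambda$ and $\kappa$ from (\ref{sep}). Guess the labels $I$, and guess
labels of columns within $\rho$ of the directions of the forced vectors
defining $\Lambda$. There are polynomially many guesses, and we try all of
them. For a correct guess and small $\rho$, the chirotope supplies signs
$s_{\ell,i}$ which equal $\sgn\ell(x_i)$ whenever $|\ell(x_i)|\geq\kappa/2$.
From a fixed fine rational net of $\Sigma$, choose $y_i$ with
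$s_{\ell,i}\,\ell(y_i)>-\kappa$ for all $\ell\in\Lambda$. A net point close
to $x_i$ qualifies, and by (\ref{sep}) every qualifying point is within
$\eta$ of $x_i$. Hence $\|Y-\hat X\|\leq\delta_0$.

Now suppose that $Y$ is rational and $\|Y-\hat X\|\leq\delta\leq\delta_0$.
Consider the matrices $Z$ with $z_{i_l}=f_l$ whose entries are within
$\delta$ of those of $Y$. Among them, maximize the minimum, over tuples $S$
of distinct labels, of the linearization at $Y$ of $\chi_X(S)\det Z_S$. This
is a linear program of polynomial size. Since $\hat X$ is feasible, an
optimal $Z$ satisfies
\[ \chi_X(S)\det Z_S\geq\gamma-C\delta^2 \]
for all these $S$. By (\ref{boot}), the matrix obtained from $Z$ by scaling
its columns to unit length is within $C(\delta^2+\tau)$ of $\hat X$. This is
at most $\delta/4$ as long as $\delta\geq C_2\tau$, for a suitable constant
$C_2$. We round this matrix with error at most $\delta/4$ and repeat with
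$\delta/2$. Within $r\log_2n$ rounds we reach $\delta<C_2\tau$. In that
round $Z$ is a realization, provided $C_1$ is large. The algorithm tests
each $Z$ exactly and returns one that passes.
\qed

\begin{rem}
\rm The exponent $r-1$ in (a) is optimal. By (\ref{small}), with probability
$1-O(n^{-\epsilon})$ the column $x_n$ alone can be moved by
$n^{-(r-1)-\epsilon}$ without changing the chirotope. The other columns
contain a well separated projective frame, so a projective transformation
reduces this displacement by at most a constant factor.
\end{rem}

\section{Passage to large rank}

In this section $X$ is Gaussian, $k$ is a large absolute constant, and
$2k<r\leq n/2$. We will apply Theorem \ref{mt1}(a) to contractions of rank
$k$, and then transfer the result to a much finer scale. The letters
$\rho,\tau,w,\omega$ receive new meanings.

We write $a\lesssim b$ if $a\leq n^Cb$ for all $n\geq n_0(k)$, where $C$ is
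absolute. In particular $C$ does not depend on $k$, which is chosen last. An
event is {\it likely} if it fails with probability $O(n^{-2})$, uniformly in
$r$. The Frobenius norm is denoted by $|\cdot|$. We put $N=\binom nr$, so
that $N\geq n^{2k}$ for large $n$.

For an $r$-set $S$, let $s_1\leq s_2$ be the two smallest singular values of
$X_S$. For $i\in S$, let $d_i$ be the distance of $x_i$ from the span of the
other columns of $X_S$. We define numbers $g,w$ and a unit vector
$v\in\R^{rn}$ by
\[ g=\frac1{|X_S^{-1}|},\qquad
\langle v,H\rangle=g\tr(X_S^{-1}H_S),\qquad w=\min_{i\in S}\frac g{d_i}, \]
adding the index $S$ when needed. Then $g^{-2}=\sum d_i^{-2}$ and
$s_1/\sqrt r\leq g\leq s_1$. The number $w$ is the least length of a column
of $v$ indexed by $S$. Let $R$ be the pseudo-inverse of $X_S$ with one
column removed. Interlacing gives $s_2\geq1/|R|$. We have
\begin{equation}\label{tails}
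\PP(g\leq t)\lesssim t,\qquad \PP(|R|\geq1/t)\lesssim t^2,\qquad
\PP(g\leq t,\ w\leq t')\lesssim tt' .
\end{equation}
The first bound holds because each $d_i$ is the length of a Gaussian vector
in dimension $1$. For the second, the analogous distances are lengths in
dimension $2$. For the third, the right singular vector $b$ belonging to
$s_1$ is uniform and independent of the singular values, and
$w\geq\min_i|b_i|/\sqrt r$.

We will use the expansion
\begin{equation}\label{taylor}
\frac{\det(X+tH)_S}{\det X_S}=1+\frac{t\langle v,H\rangle}g+q(t),\qquad
|q(t)|,\ |q''(t)|\leq\frac{3r^2|H|^2}{gs_2},
\end{equation}
valid for $0\leq t\leq1$ and $r|H|\leq s_2$. Indeed, the coefficient of
$t^j$ is the trace of the $j$-th exterior power of $X_S^{-1}H_S$, so its
absolute value is at most $(r|H|)^j/(j!\,s_1s_2^{j-1})$.

Let $W$ be the space of $(r,n)$ matrices $H$ such that the first $r+1$
columns of $H$ and the first row of $X_{[r]}^{-1}H$ vanish. For $Y$ with
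$\det Y_{[r]}\neq0$, put $Z(Y)=Y_{[r]}^{-1}(y_{r+1},\dots,y_n)$. If $Z(Y)$
has the sign pattern of $Z(X)$, then $Y$ is projectively equivalent to
exactly one matrix in $X+W$: we scale so that the first rows and the first
columns of $Z(Y)$ and $Z(X)$ agree. Thus (\ref{prod}) holds with
$\rsa=\{H\in W\mid\chi_{X+H}=\chi_X\}$. Finally we put
\[ \omega^t_S=\frac{w_S^2\,\one_{g_S\leq t}}{tN}. \]

\begin{prop}\label{first}
There is an absolute constant $C_0$ such that the following is likely for
$\rho=n^{C_0-k}$. Every $H\in\rsa$ satisfies $|H|<\rho$, and
$\sum_S\omega_S^\rho\langle v_S,H\rangle^2\gtrsim1$ for all unit vectors
$H\in W$.
\end{prop}

\begin{proof}
The ratios $\kappa_{ij}=Z_{ij}Z_{11}/(Z_{i1}Z_{1j})$, $i,j\geq2$, are
projective invariants, and they are affine coordinates on $X+W$. It is
likely that $|X|$, $|X_{[r]}^{-1}|$ and all $|Z_{ij}(X)|^{\pm1}$ are
$\lesssim1$; note that each $Z_{ij}(X)$ has the Cauchy distribution. On this
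event,
\begin{equation}\label{lip}
\begin{aligned}
|Y-X|&\lesssim|\kappa(Y)-\kappa(X)|&&\text{if }Y\in X+W,\\
|\kappa(Y)-\kappa(X)|&\lesssim|Y-X|&&\text{if }|Y-X|\leq n^{-k/2}.
\end{aligned}
\end{equation}

For $2\leq i\leq r$, choose $A_i\subset[r]\setminus\{1,i\}$ of size $r-k$.
Let $\cF$ be the family of $r$-sets containing some $A_i$, so that
$|\cF|\leq n^{k+1}$. Contracting $A_i$ means projecting the other columns
onto the orthogonal complement of the columns in $A_i$. For $X$ this gives a
Gaussian $(k,n-r+k)$ matrix, whose columns we scale to unit length. The
invariant $\kappa_{ij}$ is a ratio of products of four minors of this
contraction. By (\ref{small}), it is likely that these minors are at least
$n^{-5}$ in absolute value for all $i,j$.

If $\chi_Y=\chi_X$ on $\cF$, then each contraction of $Y$ realizes the
oriented matroid of the corresponding contraction of $X$. So by Theorem
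\ref{mt1}(a), it is likely that every such $Y$ satisfies
$|\kappa(Y)-\kappa(X)|\lesssim n^{-k}$. Also $Z(Y)$ has the sign pattern of
$Z(X)$, so $Y$ is projectively equivalent to a matrix within
$\lesssim n^{-k}$ of $X$. By symmetry, this last conclusion also holds with
$\pi\cF$ in place of $\cF$, for any fixed permutation $\pi$ of $[n]$.

Using (\ref{lip}), we can therefore choose $C_0$ so that the first of the
following properties is likely for each fixed $\pi$. The second is then
likely by (\ref{tails}) and the union bound.
\begin{enumerate}
\item If $H\in W$ and $\chi_{X+H}=\chi_X$ on $\pi\cF$, then $|H|<\rho$.
\item Every $S\in\pi\cF$ has $g\gtrsim n^{-k}$ and $s_2\gtrsim n^{-k/2}$,
and it has $w\gtrsim1$ if $g\leq\rho$.
\end{enumerate}
By Markov's inequality, it is likely that at least half of all $\pi$ have
both properties. This gives the first assertion.

Take such $\pi$ and a unit vector $H\in W$. By the first property, some
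$S\in\pi\cF$ satisfies $\det(X+\rho H)_S/\det X_S\leq0$. Then
$g\leq s_1\leq\rho$, so $w\gtrsim1$. In (\ref{taylor}) for $\rho H$, we have
$|q(1)|\lesssim n^{-k/2}$, so $|q(1)|\leq1/2$. Hence
$|\langle v,H\rangle|\geq g/(2\rho)\gtrsim1$. Averaging over $\pi$ shows
that at least a fraction $1/(2|\cF|)$ of all $r$-sets satisfy these three
bounds. The sum in question is thus $\gtrsim1/(\rho n^{k+1})\gtrsim1$.
\end{proof}

The next proposition changes the scale from $\rho$ to $\tau:=N^{-7/8}$,
which is smaller. Its proof uses the classical variance estimate for
$U$-statistics \cite{hoe}.

\begin{prop}\label{transfer}
The following bounds are likely.
\begin{gather*}
\Bigl|\sum_S(\omega_S^\tau-\omega_S^\rho)\,v_S\otimes v_S\Bigr|
\lesssim n^{-k/8},\qquad
\Bigl|\sum_S\omega_S^\tau v_S\Bigr|\lesssim n^{-k/8},\\
\sum_S\omega_S^\tau\lesssim1,\qquad
\sum_{S:\ s_2\leq n^{-k/2}}\omega_S^\tau\lesssim n^{-k}.
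\end{gather*}
\end{prop}

\begin{proof}
For $i\in S$, let $\EE_i$ denote integration over $x_i$, and let $R$ be the
pseudo-inverse of the other columns of $X_S$. We have
\begin{equation}\label{cond}
\EE_i\bigl(w^2\one_{g\leq t}\bigr)\leq\EE_i\min(1,t^2/d_i^2)\leq2t .
\end{equation}
The last two bounds follow from (\ref{cond}), (\ref{tails}) and Markov's
inequality.

Write either of the first two sums as $N^{-1}\sum_SF_S$. By (\ref{cond}),
$|\EE_iF_S|\leq4$ and $\EE|F_S|^2\leq8/\tau$. We claim that
\begin{equation}\label{deg}
\EE\,|\EE_iF_S|^2\lesssim\rho^{1/2}.
\end{equation}
By (\ref{tails}), we may restrict to the event $|R|\leq\rho^{-1/4}$. Write
$x_i=x'+z\nu$, where $\nu$ is a unit normal of the other columns and
$x'\perp\nu$. Then $z$ is a standard Gaussian independent of $x'$. Placing
column $i$ last, and putting $a=(1+|Rx'|^2)^{1/2}$, we have
\[ X_S^{-1}=\begin{pmatrix}R\\0\end{pmatrix}
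+\frac1z\begin{pmatrix}-Rx'\\1\end{pmatrix}\nu^T,\qquad
\frac1{g^2}=|R|^2+\frac{a^2}{z^2}. \]
For $t\leq\rho$, the event $g\leq t$ is therefore the symmetric interval
$|z|\leq ta(1-t^2|R|^2)^{-1/2}$. Its probability is
$\sqrt{2/\pi}\,ta\bigl(1+O(\rho^{3/2}+\rho^2a^2)\bigr)$. On this interval
$v=\sgn(z)v_0+O(\rho^{3/4})$, where the unit vector $v_0$ does not depend on
$z$.

As a function of $v$, the weight $w$ is even and $1$-Lipschitz. So when we
integrate $F_S$ over $z$, the main terms cancel: between the two scales for
the first sum, and between $z$ and $-z$ for the second. What remains is
$O(a\rho^{3/4}+a^3\rho^2)$. Since $a\leq1+\rho^{-1/4}|x'|$, integration over
$x'$ gives $|\EE_iF_S|\lesssim\rho^{1/2}$ on our event. This proves
(\ref{deg}).

For $S\neq S'$, choose $i\in S\setminus S'$ and $i'\in S'\setminus S$. Then
$\EE\langle F_S,F_{S'}\rangle=\EE\langle\EE_iF_S,\EE_{i'}F_{S'}\rangle$. By
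the Cauchy--Schwarz inequality,
\[ \EE\Bigl|\frac1N\sum_SF_S\Bigr|^2\lesssim\frac1{N\tau}+\rho^{1/2}
\lesssim n^{-k/4}, \]
and Markov's inequality gives the first two bounds.
\end{proof}

\vspace{0.7\baselineskip}
\noindent
{\it Proof of Theorem \ref{mt2}}.
Taking orthogonal complements preserves the invariant measure of the
Grassmannian and maps strata diffeomorphically onto strata. So we may assume
that $r\leq n/2$. For $r\leq2$, every open stratum becomes the positive
Grassmannian after reordering the columns and changing their signs, and so
it is a cell. The finitely many ranks $3\leq r\leq2k$ are covered by Theorem
\ref{mt1}(b).

Let $r>2k$, and assume the conclusions of Propositions \ref{first} and
\ref{transfer}. For a unit vector $H\in W$, we get
$\sum\omega^\tau_S\langle v_S,H\rangle^2\gtrsim1$, while
$|\sum\omega^\tau_S\langle v_S,H\rangle|\lesssim n^{-k/8}$. Hence
$\sum\omega_S^\tau\max(0,-\langle v_S,H\rangle)\gtrsim1$. By the last two
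bounds of Proposition \ref{transfer}, there is a set $S$ with
\[ g\leq\tau,\qquad s_2>n^{-k/2},\qquad-\langle v,H\rangle\gtrsim1 . \]
If $\delta>0$ and $\delta H\in\rsa$, then $\delta<\rho$, and (\ref{taylor})
gives
\[ 0<\tau+\delta\langle v,H\rangle+3r^2\delta^2n^{k/2}. \]
Since $\delta n^{k/2}\lesssim n^{-k/2}$, it follows that
$\delta\lesssim\tau$.

By (\ref{tails}), it is likely that all $r$-sets satisfy $g\gtrsim N^{-1}$
and $s_2\gtrsim N^{-1/2}$. Then (\ref{taylor}) applies to every $H\in\rsa$
and every $S$, with $|q''|\lesssim\tau^2N^{3/2}=N^{-1/4}$. For large $k$ we
get $|q''|\leq1$. As in (\ref{star}), the set $\rsa$ is star-shaped, and the
theorem follows from (\ref{prod}).
\qed

\section{Construction of the exceptions}

In this section $r=3$. We use Tsukamoto's matrix $X_0$ \cite{tsu}. Its
columns are $x_1=(1,0,0)$, $x_2=(0,1,0)$, $x_9=(1,\frac13,0)$, and the
following points of the affine plane.
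\[
\begin{array}{c|cccccccccc}
i&3&4&5&6&7&8&10&11&12&13\\ \hline
x&0&1&1/2&1/2&0&1&3/10&7/10&4/5&1/5\\
y&0&1&0&1&1/2&1/2&3/5&2/5&3/5&2/5
\end{array}
\]
We will perturb it to a uniform matrix whose realization space is
disconnected near $X_0$. Theorem \ref{mt1}(a) then turns this local property
into a global one.

We represent a projective class near $X_0$ by keeping $x_1,\dots,x_4$ fixed,
writing $x_9=(1,u,e)$, and giving the other columns last coordinate $1$. Let
$s$ be the abscissa of $x_5$ and $t$ the ordinate of $x_7$. Let
$\xi_1,\dots,\xi_{14}$ be the minors with the labels
\begin{gather*}
(1,3,5),\ (1,4,6),\ (2,5,6),\ (2,3,7),\ (1,7,8),\ (2,4,8),\ (7,9,10),\\
(3,6,10),\ (4,5,11),\ (8,9,11),\ (1,10,12),\ (4,5,12),\ (3,6,13),\
(1,11,13).
\end{gather*}
Then $(s,t,u,e,\xi)$ are local coordinates, since they determine the columns
one after another by transversal conditions. Tsukamoto's family is given by
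$e=0$, $\xi=0$. Every minor which vanishes at $X_0$, other than
$\Phi=\det(x_9,x_{12},x_{13})$, vanishes on that whole family \cite{tsu}.

\begin{prop}\label{local}
Put $\psi=1-2s+s^2e$. After changing the signs of some $\xi_j$, the
inequalities $\xi_1,\dots,\xi_{14},\Phi>0$ imply $\psi\neq0$ in a
neighborhood of $X_0$.
\end{prop}

\begin{proof}
For $\xi=0$, the columns $x_{12}$ and $x_{13}$ are positive multiples of
$((1-s)t+sb,\,t,\,b)$ and $(sc,\,c,\,d)$, where
\[ b=1-su+ste,\quad c=t-u+su-ste,\quad d=1-u+su-(1-t+st)e . \]
Expanding the determinant, we find that $bd\,\Phi$ equals
\begin{equation}\label{factor}
\psi\cdot\bigl[(1-t)u(1-su)+t(e-u)(1-u+su-se)-t(1-t)e(2-u-se)\bigr].
\end{equation}
For $e=0$ this is Tsukamoto's polynomial $u(1-2s)(1-2t+tu-su)$.

Next we check that no $\partial\Phi/\partial\xi_j$ vanishes at $X_0$. For
$e=0$, the minor $\Phi$ is the difference of the values of $y-ux$ at
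$x_{12}$ and $x_{13}$. Varying one of $\xi_4,\dots,\xi_{14}$ moves exactly
one of these two points, with non-zero speed, along a line of slope $0$ or
$2$. Since $u=1/3$, the derivative is non-zero. Varying $\xi_2$ or $\xi_3$
rotates the line $x=ay$ through $x_3$ and $x_6$ with non-zero speed. The
point $x_{10}$ then has ordinate $t/(1-ua)$, and
\[ \Phi=\Bigl(1-\frac u2\Bigr)\frac t{1-ua}-\frac u2-\frac25(1-ua). \]
The derivative at $a=t=1/2$, $u=1/3$ is $1/3$. Varying $\xi_1$ rotates the
line through $x_4$ and $x_5$ about $x_4$. This is the same case, by the
half-turn symmetry about $(1/2,1/2)$.

Thus $\Phi=\Phi|_{\xi=0}+\sum c_j\xi_j$, where the smooth functions $c_j$ do
not vanish near $X_0$. We choose the signs of the $\xi_j$ so that all $c_j$
are negative. The stated inequalities then imply $\Phi|_{\xi=0}>0$, and
$\psi\neq0$ by (\ref{factor}).
\end{proof}

\vspace{0.7\baselineskip}
\noindent
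{\it Proof of Theorem \ref{mt3}}.
Let $\delta=n^{-3}$, and fix a generic $\zeta\in(0,\infty)^{15}$. We define
matrices $X^\pm$ by
\[ s=t=\tfrac12\pm\delta,\qquad u=\tfrac13,\qquad(e,\xi)=\delta^3\zeta . \]
By (\ref{factor}), $\Phi(X^\pm)$ is positive and of order $\delta^2$, while
$\psi(X^\pm)=\mp2\delta+O(\delta^3)$. Any other minor which vanishes at
$X_0$ has a non-zero differential there, and it vanishes on the family
$e=0$, $\xi=0$. So its value at $X^\pm$ is
$\delta^3(\ell(\zeta)+O(\delta))$ for a non-zero linear form $\ell$. Hence
$X^+$ and $X^-$ have the same chirotope, and all their maximal minors are at
least $\delta^3/C$ in absolute value.

Scale all columns to unit length. Consider the following two independent
events for a Gaussian $(3,n)$ matrix $X$.
\begin{enumerate}
\item The first $13$ columns are within $\delta^4$ of those of $X^+$.
\item Every minor which mixes columns of $X_0$ with columns among
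$x_{14},\dots,x_n$ has absolute value at least $n^{-5/2}$.
\end{enumerate}
The first has probability at least $n^{-C}$. The second involves $O(n^2)$
minors and has probability $1-O(n^{-1/2})$. The conclusion of Theorem
\ref{mt1}(a) has overwhelming probability, so all three hold together with
probability at least $n^{-C}/2$.

In that case, replacing the first $13$ columns of $X$ by $X^-$ gives another
realization $X'$ of $\mat(X)$. By Theorem \ref{mt1}(a), the projective class
of the first $13$ columns of every realization lies in the neighborhood of
Proposition \ref{local}. So $\psi$ is a continuous function on
$\rsp(\mat(X))$ with no zero. It is negative at $X$ and positive at $X'$,
and therefore $\rsp(\mat(X))$ is disconnected.
\qed

\end{document}
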